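\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{paralist}
\usepackage[text={6.75in,9.5in},centering,letterpaper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Gl}{\Gamma_\mathrm{lift}}
\newcommand{\Gp}{\Gamma_\mathrm{pulse}^{\varphi_0,\eps}}
\newcommand{\So}{\Sigma_\mathrm{out}}

\begin{document}

\title{Snaking of localized radial rolls by a single contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
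\maketitle

\begin{abstract}
In one space dimension, localized roll patterns lie on snaking curves or on stacks of isolas. Bramburger et al.\ showed that this structure survives for radial patterns in dimension $1+\eps$ up to plateau lengths $\exp(b/\eps)$. We give a short proof of their theorem. With the phase of the rolls as independent variable, one contraction in a weighted norm treats the singular center and the entire plateau, and a scalar equation remains. Neither a boundary-layer analysis nor Fenichel theory for the perturbed equation is needed. The proof also shows that the branches are smooth embedded curves. If the published error estimate is to hold uniformly in $\eps$, two terms must be added to it; we identify them and prove that they cannot be omitted.
\end{abstract}

\section{Introduction}

Many pattern-forming systems have steady states in which a patch of rolls is surrounded by a homogeneous background; see \cite{Survey} for a survey. The standard model is the Swift--Hohenberg equation
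\begin{equation}\label{e:SH}
U_t=-(1+\Delta)^2U-\mu U+\nu U^2-U^3
\end{equation}
on $\R^n$. The half-width $L$ of the patch is called its plateau length. For $n=1$, the branches of such states in the $(L,\mu)$-plane either oscillate indefinitely as $L$ grows (snaking) or form stacks of closed curves (isolas). Beck et al.\ \cite{Beck} and Aougab et al.\ \cite{Aougab} derived this picture from the set $\Gamma$ of fronts that join the rolls to the background. Loops of such fronts have since been constructed with computer assistance \cite{BDL}.

Radial profiles satisfy the one-dimensional equation with an extra term proportional to $\eps/x$, where $x$ is the radius and $\eps=n-1$. Computations show that this term eventually breaks up the snaking branches \cite{McCalla}. Bramburger, Altschuler, Avery, Sangsawang, Beck, Carter and Sandstede \cite[Theorem~2.1]{Radial} showed that, for small $\eps$, the branches nevertheless follow $\Gamma$ for $L\leq\e^{b/\eps}$. Theirs is the only proof we know of. It solves a boundary-layer problem at $x=0$, uses Fenichel theory \cite{Fenichel} to put the perturbed equation into normal form, analyzes the flow on the resulting invariant manifold, invokes Schecter's theorem \cite{Schecter} on Shilnikov problems, and matches the pieces in three stages.

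We replace these steps by one contraction and one scalar equation. Three observations make this possible. First, if the phase of the rolls is the independent variable and $x$ is an unknown, then no phase errors accumulate along the plateau. Second, the singular term is a quotient of two running averages, so it acts smoothly on Lipschitz functions and needs no boundary layer. Third, although $\int_1^L\eps\dd x/x$ is not small, the operator $\psi\mapsto\int_x^L\eps\psi(s)\dd s/s$ has norm at most $2\eps$ on functions bounded by multiples of $x^{-1/2}$, whatever $L$ is. The drift across the family of rolls is therefore a regular perturbation. Our results are as follows:
\begin{compactitem}
\item Under the hypotheses of \cite{Radial}, the branches with $L<\e^{b/\eps}$ are smoothly embedded copies of the lift of $\Gamma$ (Theorem~\ref{t:main}). Smoothness over this whole range was left open in \cite[\S7]{Radial}.
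\item The estimate stated in \cite{Radial} follows (Corollary~\ref{c:form}). To make it uniform in $\eps$, one must add a shift of order $\eps/L$ in $\mu$ near folds, and a shift of order $\eps L$ in $L$ if the period varies across the family of rolls.
\item Both additions are necessary (Proposition~\ref{p:sharp}).
\end{compactitem}

The individual tools are classical. Prescribing stable data at one end of an orbit and unstable data at the other goes back to Shilnikov \cite{Shilnikov}; see also \cite{Deng}, and \cite{Beck} for its use in snaking. Using an angle as time is standard in averaging \cite{Hale}, and integral operators of averaging type are the usual treatment of singularities of the first kind \cite{dHW}. Weighting a norm to obtain a contraction is Bielecki's device. The setting and the extension of the equation in the energy variable are taken from \cite{Radial}, but none of the lemmas of that paper is used.

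We state the results in \S\ref{s:results} and specialize them to (\ref{e:SH}) in \S\ref{s:SH}. The proof occupies \S\ref{s:tail}--\S\ref{s:pulses}, which treat the tail, the plateau, and the bifurcation equation. Proposition~\ref{p:sharp} is proved in \S\ref{s:sharp}.

\section{Main results}\label{s:results}

Let $f:\R^4\times\R\to\R^4$ be smooth, and consider
\begin{equation}\label{e:ode}
u_x=f(u,\mu).
\end{equation}
The six hypotheses below are those of \cite{Radial}.

\begin{hypothesis}\label{h:1}
There is a linear involution $\cR$ with $\dim\Fix(\cR)=2$ and $f(\cR u,\mu)=-\cR f(u,\mu)$.
\end{hypothesis}

\begin{hypothesis}\label{h:2}
Equation (\ref{e:ode}) has a smooth first integral $\cH(u,\mu)$ with $\cH(\cR u,\mu)=\cH(u,\mu)$ and $\cH(0,\mu)=0$.
\end{hypothesis}

\begin{hypothesis}\label{h:3}
The origin is an equilibrium, and $f_u(0,\mu)$ has two eigenvalues on each side of the imaginary axis.
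\end{hypothesis}

\begin{hypothesis}\label{h:4}
There are compact intervals $J,K$, with $\mathring J\neq\emptyset$ and $0\in\mathring K$, and a smooth family of periodic solutions $\gamma(x,\mu,h)$, $(\mu,h)\in J\times K$, with smooth minimal period $p(\mu,h)$. They satisfy $\gamma(0,\mu,h)\in\Fix(\cR)$, we have $\cH=h$ and $\nabla_u\cH\neq0$ along them, and their nontrivial Floquet multipliers are $\e^{\pm\alpha p}$ with $\alpha(\mu,h)>0$ smooth.
\end{hypothesis}

The next hypothesis is phrased in the coordinates of \cite{Beck} for the unperturbed equation. These are smooth, $\mu$-dependent coordinates $(\varphi,h,v^s,v^u)\in S^1\times K\times[-\delta_0,\delta_0]^2$ near the periodic orbits, with $S^1=\R/2\pi\mathbb{Z}$ and $h=\cH$. In them, $\cR(\varphi,h,v^s,v^u)=(-\varphi,h,v^u,v^s)$, and (\ref{e:ode}) reads
\begin{equation}\label{e:chart}
\varphi_x=\frac{2\pi}{p(\mu,h)}+\cO(v^sv^u),\qquad h_x=0,\qquad v^s_x=-(\alpha+\cO(|v|))v^s,\qquad v^u_x=(\alpha+\cO(|v|))v^u,
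\end{equation}
where $v=(v^s,v^u)$. We recall where they come from. The points of a hyperbolic periodic orbit have local strong unstable manifolds that are smooth, depend smoothly on the base point and on parameters, and are permuted by the flow \cite{HPS}. Apply this in each level set of $\cH$, and let $Q(\varphi,h,v^u)$ parametrize the fiber of $\gamma(\varphi p/2\pi,\mu,h)$, with $Q_{v^u}(\varphi,h,0)$ the periodic Floquet eigenfunction. Take $Q(\varphi,h,v^u)+\cR Q(-\varphi,h,v^s)-Q(\varphi,h,0)$ as a chart, and then replace $h$ by $\cH$, which changes nothing where $v^sv^u=0$.

Any coordinates with the stated properties will do. Fix $\delta\in(0,\delta_0)$, small in terms of $f$ and the coordinates, and set
\[
\mathcal{V}:=S^1\times K\times[-\delta,\delta]^2,\qquad \So:=\mathcal{V}\cap\{v^u=\delta\}.
\]

\begin{hypothesis}\label{h:5}
There is a smooth function $G(\varphi,v^s,\mu)$ that vanishes precisely when the point $(\varphi,0,v^s,\delta)\in\So$ lies in $W^s(0,\mu)$. The zero set $\Gamma$ of $G_0(\varphi,\mu):=G(\varphi,0,\mu)$ in $S^1\times J$ is nonempty and contained in $S^1\times\mathring J$, and $DG_0\neq0$ on $\Gamma$.
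\end{hypothesis}

Thus $\Gamma$ is a finite union of loops. We write $\Gl$ for its preimage in $\R\times J$. The equation of interest is
\begin{equation}\label{e:pert}
u_x=f(u,\mu)+\frac{\eps}{x}g(u,\mu,\eps),\qquad x>0.
\end{equation}

\begin{hypothesis}\label{h:6}
The function $g$ is smooth for $\eps\geq0$ and vanishes when $u\in\Fix(\cR)$.
\end{hypothesis}

Following \cite[\S7]{Radial}, a \emph{radial pulse} with plateau length $L$ is a solution of (\ref{e:pert}) with
\[
u(0)\in\Fix(\cR),\qquad u(x)\in\mathcal{V}\ \text{ for }0\leq x\leq L,\qquad u(L)\in\So,\qquad u(x)\to0\ \text{ as }x\to\infty.
\]
Its initial phase $\varphi_0\in\{0,\pi\}$ is called its type. We make explicit two conventions on which the proof in \cite{Radial} also rests. First, pulses are regular at the center: $u(x)-u(0)=\cO(x)$. This is the class used in the proof of \cite[Lemma~4.1]{Radial}. Second, the classification concerns pulses that decay at a uniform, but arbitrary, rate. A \emph{decay bound} is a bounded function $A(s)$ that tends to zero as $s\to\infty$, and $u$ \emph{obeys} $A$ if $|u(L+s)|\leq A(s)$ for $s\geq0$. We make no claim about solutions that wander for arbitrarily long times after leaving $\So$. These are not covered by \cite[Lemma~6.1]{Radial} either, which compares stable manifolds only locally.

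Define
\[
B:=\max_{\mathcal{V}\times J}|\langle\nabla_u\cH,g(\cdot,\cdot,0)\rangle|,\qquad P:=\max_{J\times K}|p_h|,
\]
and read $\e^{b/\eps}$ as $\infty$ when $\eps=0$.

\begin{theorem}\label{t:main}
Assume Hypotheses~\ref{h:1}--\ref{h:6}, and let $b>0$ satisfy $bB<\mathrm{dist}(0,\partial K)$. There are constants $C,\eps_0,\eta,\varphi_*>0$, a decay bound $A_0$, and smooth embeddings
\[
\Psi^{\varphi_0,\eps}:\Gl\cap\{\varphi>\varphi_*\}\longrightarrow\R\times J,\qquad\varphi_0\in\{0,\pi\},\quad\eps\in[0,\eps_0],
\]
depending smoothly on $\eps$, with the following properties.
\begin{compactenum}[(i)]
\item For each decay bound $A\geq A_0$ there is an $L_*$, independent of $\eps$, such that for $L_*<L<\e^{b/\eps}$ and $\mu\in J$, equation (\ref{e:pert}) has a radial pulse of type $\varphi_0$ and plateau length $L$ that obeys $A$ if and only if $(L,\mu)$ lies in the image of $\Psi^{\varphi_0,\eps}$. This pulse is unique.
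\item If $(L,\tilde\mu)=\Psi^{\varphi_0,\eps}(\varphi,\mu)$ and $L<\e^{b/\eps}$, then
\begin{equation}\label{e:main}
|\tilde\mu-\mu|\leq C\Big(\e^{-\eta\varphi}+\frac{\eps}{\varphi}\Big),\qquad
\Big|L-\frac{p(\mu,0)}{2\pi}(\varphi-\varphi_0)\Big|\leq C\big(\e^{-\eta\varphi}+\eps\ln\varphi+P\eps\varphi\big).
\end{equation}
\end{compactenum}
\end{theorem}

Let $\Gp$ be the part of the image with $L_*<L<\e^{b/\eps}$. Loops of $\Gamma$ that wind around $S^1$ give snaking curves in $\Gp$, and the other loops give isolas.

In \cite[Theorem~2.1]{Radial}, the set $\Gp$ is compared with $\Gl$ directly, up to a horizontal shift. This identifies length with phase, which amounts to taking $p\equiv2\pi$. In that case our theorem takes the following form.

\begin{corollary}\label{c:form}
If $p\equiv2\pi$, there are smooth functions $\tilde g^L(\ell,\mu,\eps)=\cO(\eps\ln\ell)$ and $\tilde g^\mu(\ell,\mu,\eps)=\cO(\eps/\ell)$ such that the points of $\Gp$ are given by
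\[
\Psi^{\varphi_0,\eps}(\ell+2\varphi_0,\mu)=(\ell-\tilde g^L+\varphi_0,\ \mu+\tilde g^\mu)+\cO(\e^{-\eta\ell}),\qquad(\ell,\mu)\in\Gl,
\]
uniformly in $\eps$. We can arrange that $\tilde g^\mu=0$ over any given compact subset of $\Gamma$ on which $G_\varphi\neq0$.
\end{corollary}

The statement in \cite{Radial} is this one without $\tilde g^\mu$. If its constants may depend on $\eps$, then it follows as printed from Theorem~\ref{t:main} whenever $p(\mu,0)=2\pi$, because $L$ ranges over a bounded interval for each $\eps>0$. If its constants are uniform in $\eps$, then it is false for every admissible $f$ and a suitable $g$, by part~(i) of the next result. Indeed, a horizontal shift does not change the range of $\mu$.

\begin{proposition}\label{p:sharp}
Assume Hypotheses~\ref{h:1}--\ref{h:5}.
\begin{compactenum}[(i)]
\item There are a function $g$ satisfying Hypothesis~\ref{h:6} and a $c>0$ such that, for all small $\eps>0$, the set $\Gp$ contains a point with $L$ of order $1/\eps$ and $\mu\geq\max_\Gamma\mu+c\eps/L$.
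\item If $p_h\neq0$ on $J\times K$, there are a function $g$ satisfying Hypothesis~\ref{h:6} and a $c>0$ such that, for all small $\eps>0$, the left-hand side of the second estimate in (\ref{e:main}) is at least $c\eps\varphi$ when $\varphi\geq1/\eps$ and $L<\e^{b/\eps}$.
\end{compactenum}
\end{proposition}

From now on, $C_0$ denotes constants that depend only on $f$ and the coordinates, while $C$ may also depend on $\delta$, $g$ and $G$. Neither depends on $\eps$, $\mu$ or the length of the plateau.

\section{Application to the Swift--Hohenberg equation}\label{s:SH}

For a radial steady state of (\ref{e:SH}), put $u=(U,\,U_x,\,(1+\Delta)U,\,\partial_x(1+\Delta)U)$. Then $u$ solves (\ref{e:pert}) with $\eps=n-1$ and
\[
f=(u_2,\ u_3-u_1,\ u_4,\ -u_3-\mu u_1+\nu u_1^2-u_1^3),\qquad g=-(0,u_2,0,u_4).
\]
For $\mu>0$, Hypotheses~\ref{h:1}--\ref{h:3} and~\ref{h:6} hold with $\cR=\mathrm{diag}(1,-1,1,-1)$ and
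\[
\cH=u_2u_4+u_1u_3-\tfrac12u_3^2+\tfrac\mu2u_1^2-\tfrac\nu3u_1^3+\tfrac14u_1^4.
\]
We do not verify Hypotheses~\ref{h:4} and~\ref{h:5}, for which \cite[\S3]{Radial} gives numerical evidence. Regularity at the center is automatic for continuous solutions, since $(x^\eps u_j)_x=x^\eps f_j$ gives $u_j=\cO(x)$ for $j=2,4$. The constant that limits $b$ is $B=2\max_{\mathcal{V}\times J}|u_2u_4|$.

\section{Dynamics near the stable manifold}\label{s:tail}

We first express decay as a condition at $x=L$. Choose a smooth vector field $\xi$ along $\Gamma$ with $DG_0\,\xi=1$. For small $r_0$, the map $(\zeta,r)\mapsto\zeta+r\xi(\zeta)$ is a diffeomorphism from $\Gamma\times(-r_0,r_0)$ onto a neighborhood $\mathcal{N}$ of $\Gamma$ on which $\partial_rG_0\geq\frac12$. Let $\Pi:\mathcal{N}\to\Gamma$ be the associated projection.

\begin{lemma}\label{l:tail}
There are a decay bound $A_0$ and a smooth function $Z=(Z^G,Z^h)$ of $(\varphi,v^s,\mu,\eps,L)\in S^1\times\R\times J\times[0,1]\times[L_0,\infty)$, for some $L_0$, such that
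\begin{equation}\label{e:Z}
|Z|+|D_{(\varphi,v^s,\mu)}Z|+L|Z_L|\leq C\eps/L
\end{equation}
and the following holds. If $A\geq A_0$ is a decay bound and $|v^s|+1/L$ is small in terms of $A$, then the solution of (\ref{e:pert}) with $u(L)=(\varphi,h,v^s,\delta)\in\So$ exists on $[L,\infty)$ and obeys $A$ if and only if
\begin{equation}\label{e:exit}
(G(\varphi,v^s,\mu),h)=Z(\varphi,v^s,\mu,\eps,L).
\end{equation}
\end{lemma}

\begin{proof}
Put $s=x-L$. Let $Y_0$ be the space of continuous functions $[0,\infty)\to\R^4$ that vanish at infinity, and let $Y_1=\{u\in Y_0:u_s\in Y_0\}$. We regard $\rho(s)=\eps/(L+s)$ as a parameter in the Banach space of bounded continuous functions, and solve
\begin{equation}\label{e:tail}
u_s-f(u,\mu)-\rho\,g(u,\mu,\eps)=0,\qquad v^u(u(0))=\delta
\end{equation}
for $(u,\mu)\in Y_1\times J$.

Let $\rho=0$ first. The operator $\partial_s-f_u(0,\mu):Y_1\to Y_0$ is onto with two-dimensional kernel by Hypothesis~\ref{h:3}. This property is open, so $\partial_s-f_u(u(s),\mu)$ has it on some interval $[s_0,\infty)$, and hence on $[0,\infty)$. At a solution of (\ref{e:tail}), the kernel contains $u_s$, which is transverse to $\So$. The linearization of (\ref{e:tail}) in $u$ is therefore onto, and the solutions $(u,\mu)$ form a surface $\mathcal{W}$. By uniqueness for initial-value problems, $(u,\mu)\mapsto(u(0),\mu)$ is an injective immersion of $\mathcal{W}$. By Hypotheses~\ref{h:2} and~\ref{h:5}, its image in $\So\times J$ is $\{G=0,\,h=0\}$, which is a surface near $\Gamma$. (We identify $\Gamma$ with a subset of $\{v^s=h=0\}$.) So this map is a diffeomorphism near $\Gamma$. Since $(\Pi,v^s,G,h)$ are coordinates on $\So\times J$ near $\Gamma$, the values of $(\Pi,v^s)$ at $(u(0),\mu)$ are coordinates on $\mathcal{W}$ there.

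Consequently, (\ref{e:tail}) together with prescribed values of $(\Pi,v^s)$ has an invertible linearization in $(u,\mu)$ at each point of $\mathcal{W}$ over the compact set $\Gamma$. For small $|v^s|+\|\rho\|$, the implicit function theorem gives a solution that is smooth in $(\Pi,v^s,\eps,\rho)$ and unique in a neighborhood of uniform size. Let $Z$ be the value of $(G,h)$ on this solution, multiplied by a cutoff function of $(\varphi,v^s,\mu)$ that equals one near $\Gamma$. Then $Z=0$ for $\rho=0$, and (\ref{e:Z}) follows from $\|\rho\|=L\|\rho_L\|=\eps/L$. The functions $\eps/(L+s)$ form a relatively compact set, so the solutions just constructed are relatively compact in $Y_0$ and obey a common decay bound $A_0$.

If (\ref{e:exit}) holds and $|v^s|+1/L$ is small, then $(\varphi,v^s,\mu)$ lies where the cutoff equals one, and $u$ is one of these solutions. Conversely, take a sequence of solutions that obey $A$, with $v^s\to0$ and $L\to\infty$. By Arzel\`a--Ascoli and (\ref{e:tail}), a subsequence converges in $Y_1\times J$ to a point of $\mathcal{W}$ over $\Gamma$. It thus enters the neighborhood of uniqueness, where (\ref{e:exit}) holds.
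\end{proof}

\section{Dynamics near the periodic orbits}\label{s:plateau}

Write $y=(h,v^s,v^u)$. In the coordinates $(\varphi,y)$, denote the vector field (\ref{e:chart}) by $(1/\tau,F)$ and the perturbation $g$ by $(g^\varphi,g^y)$. Parametrize a solution by a variable $t$ with $\dot x=\mathrm{d}x/\mathrm{d}t>0$. Then (\ref{e:pert}) is equivalent to
\begin{equation}\label{e:sys}
\dot x=\dot\varphi\,\tau+q^x,\qquad\dot h=q^h,\qquad\dot v^s=-\dot\varphi\,a^sv^s+q^s,\qquad\dot v^u=\dot\varphi\,a^uv^u+q^u,\qquad q:=\eps\frac{\dot x}{x}\,k,
\end{equation}
where $k:=(-\tau g^\varphi,\,g^y-\tau g^\varphi F)$ vanishes on $\Fix(\cR)$. The coefficients $\tau,a^s,a^u$ are smooth functions of $(\varphi,y,\mu)$. After decreasing $\delta_0$, there are constants $\tau_\pm,\eta>0$ with
\[
\tau=\frac{p(\mu,h)}{2\pi}+\cO(v^sv^u),\qquad\tau_-\leq\tau\leq\tau_+,\qquad a^s,a^u\geq4\eta.
\]
The hyperbolic orbits $\gamma$ persist for $h$ in a slightly larger interval than $K$. We compose all coefficients with a smooth map from $\R$ into that interval that is the identity on $K$ and has compactly supported derivative. Then (\ref{e:sys}) is defined for all $h\in\R$, with bounded derivatives, and is unchanged for $h\in K$.

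We prescribe $\varphi=\varphi_0+t$ on $[0,T]$ and solve for $w=(x,y)$. Let $X$ be the space of Lipschitz functions $w$ on $[0,T]$ with $x(0)=0$ and $v^s(0)=v^u(0)$, and let $\cS\subset X$ be the closed convex set on which
\[
|v^s|,|v^u|\leq\delta,\qquad|\dot y|\leq1,\qquad\tau_-/4\leq\dot x\leq2\tau_+.
\]
The boundary conditions at the other end are
\begin{equation}\label{e:bc}
v^u(T)=\delta,\qquad h(T)=Z^h(\varphi(T),v^s(T),\mu,\eps,x(T)).
\end{equation}

\begin{proposition}\label{p:plateau}
For all large $T$, small $\eps\geq0$, and $\mu\in J$, the problem (\ref{e:sys})--(\ref{e:bc}) has a unique solution in $\cS$. The values $L:=x(T)$ and $V:=v^s(T)$ are smooth in $(T,\mu,\eps)$, and
\begin{gather}
|V|\leq C(\e^{-\eta T}+\eps/T),\qquad|V_T|+|V_\mu|\leq C(\e^{-\eta T}+\eps),\qquad\tau_-/2\leq L_T\leq C,\qquad|L_\mu|\leq CT,\label{e:VL}\\
L=\frac1{2\pi}\int_0^Tp(\mu,h(t))\dd t+\cO(\e^{-\eta T}+\eps\ln T),\qquad\int_0^T|h(t)|\dd t\leq C\eps T.\label{e:L}
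\end{gather}
\end{proposition}

\begin{proof}
To vary the total phase without changing the interval, we allow more generally
\[
\varphi(t)=\varphi_0+t+\kappa\chi(t),\qquad\chi(t):=\max(0,t-T+1),\qquad|\kappa|\leq\tfrac12,
\]
so that $\dot\varphi\,a^{s,u}\geq2\eta$. We give $X$ the complete norm
\[
\|w\|:=\operatorname*{ess\,sup}_{[0,T]}\frac{|\dot w|+|y|}{m},\qquad m(t):=\e^{-\eta(T-t)}+\frac1{\sqrt{T(1+t)}}.
\]
Let $(M\psi)(t):=t^{-1}\int_0^t\psi$ be the running average. The weight satisfies $1/(2T)\leq m\leq2$ and $\chi+\dot\chi\leq C_0m$, as well as
\begin{equation}\label{e:m}
\int_0^Tm\leq C_0,\qquad Mm\leq C_0m,\qquad\int_t^T\frac{m(s)}{1+s}\dd s\leq C_0m(t),\qquad m(s)\leq C_0\e^{\eta|t-s|}m(t).
\end{equation}
These are checked on the two summands separately. For the exponential one, the left-hand sides of the second and third inequalities are $\cO(1/T)$.

\paragraph{The singular term.}
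For $w\in\cS$, the function $k(\varphi(t),y(t),\mu,\eps)$ vanishes at $t=0$. Hence $k=tM\dot k$ and $x=tM\dot x$, so that
\begin{equation}\label{e:q}
q=\frac{\eps}{1+t}\,\frac{\dot x}{M\dot x}\,\big(k+M\dot k\big),\qquad\dot k=k_\varphi\dot\varphi+k_y\dot y.
\end{equation}
Since $M\dot x\geq\tau_-/4$, this is a smooth function of $(w,\kappa,\mu,\eps)$ with values in $L^\infty$ for $w$ near $\cS$, and $|q|\leq C\eps/(1+t)$ on $\cS$.

\paragraph{The fixed-point map.}
Given $w\in\cS$, evaluate $q$, $a^s$, $a^u$ and $Z^h$ at $w$, and define $\hat w\in X$ by solving, in this order,
\begin{align*}
\dot{\hat h}&=q^h,&\hat h(T)&=Z^h,\\
\dot{\hat v}^u&=\dot\varphi\,a^u\hat v^u+q^u,&\hat v^u(T)&=\delta,\\
\dot{\hat v}^s&=-\dot\varphi\,a^s\hat v^s+q^s,&\hat v^s(0)&=\hat v^u(0),\\
\dot{\hat x}&=\dot\varphi\,\tau(\varphi,\hat y,\mu)+q^x,&\hat x(0)&=0.
\end{align*}
The map $w\mapsto\hat w$ is smooth, and its fixed points are the solutions of (\ref{e:sys})--(\ref{e:bc}). Variation of constants gives
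\begin{equation}\label{e:voc}
\begin{split}
|\hat v^u(t)|&\leq|\hat v^u(T)|\e^{-2\eta(T-t)}+\int_t^T\e^{-2\eta(s-t)}|q^u(s)|\dd s,\\
|\hat v^s(t)|&\leq|\hat v^u(0)|\e^{-2\eta t}+\int_0^t\e^{-2\eta(t-s)}|q^s(s)|\dd s.
\end{split}
\end{equation}
For small $\eps$ we have $|q|\leq2\eta\delta$, so $|\hat v^u|\leq\delta$ and then $|\hat v^s|\leq\delta$. Moreover, $|\dot{\hat y}|\leq C_0\delta+C\eps$ and $\dot{\hat x}=\dot\varphi\,\tau+\cO(\eps)$. Thus $\hat w\in\cS$. Inserting $|q|\leq C\eps/(1+t)$ into (\ref{e:voc}) also gives
\begin{equation}\label{e:decay}
|\hat v^u(t)|\leq\delta\e^{-2\eta(T-t)}+\frac{C\eps}{1+t},\qquad|\hat v^s(t)|\leq\delta\e^{-2\eta t}+\frac{C\eps}{1+t}.
\end{equation}

\paragraph{Contraction.}
Let a prime denote the derivative in a direction $(w',\kappa',\mu')$ with $\|w'\|,\,|\kappa'|,\,T|\mu'|\leq1$. Write $\theta$ for any quantity of the form $C_0\delta+C\eps$. Each of $y',\dot w',\varphi',\dot\varphi',\mu'$ is bounded pointwise by $C_0m$. Hence (\ref{e:q}), (\ref{e:m}) and (\ref{e:Z}) give
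\[
|q'|\leq\frac{C\eps m}{1+t},\qquad|(Z^h)'|\leq\frac{C\eps}{T},\qquad\text{and so}\qquad|\hat h'|+|\dot{\hat h}'|\leq C\eps m.
\]
The function $\hat v'$ solves the same linear problem as $\hat v$, but with $(\hat v^u)'(T)=0$ and with the forcing terms $(q^u)'+(\dot\varphi a^u)'\hat v^u$ and $(q^s)'-(\dot\varphi a^s)'\hat v^s$. These are bounded by $\theta m$. By (\ref{e:voc}) and the last inequality in (\ref{e:m}), we get $|\hat v'|+|\dot{\hat v}'|\leq\theta m$. Finally, since $|\tau_\varphi|\leq C_0\delta$,
\begin{equation}\label{e:xprime}
\big|\dot{\hat x}'-\kappa'\dot\chi\,\tau-\mu'\dot\varphi\,\tau_\mu\big|\leq\theta m.
\end{equation}
Altogether, $\|\hat w'\|\leq\theta$ if $\kappa'=\mu'=0$, and $\|\hat w'\|\leq C_0+\theta$ in general. For $\delta$ and then $\eps$ small, the map is therefore a contraction of $\cS$ with constant $\frac12$. By the uniform contraction principle, its unique fixed point is smooth in $(\kappa,\mu,\eps)$, and
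\begin{equation}\label{e:dw}
\|w_\kappa\|+\|w_\mu\|/T\leq C_0.
\end{equation}

\paragraph{Estimates.}
Reparametrized by $\varphi-\varphi_0$, the fixed point for $(T,\kappa)$ solves the problem for $(T+\kappa,0)$. It then has $\dot x=\tau+\cO(\eps)$ and $|\dot y|\leq\theta$, so it lies in the corresponding set $\cS$ and is the fixed point there. Thus $L$ and $V$ are smooth in $T$, and their $T$-derivatives are their $\kappa$-derivatives at $\kappa=0$.

Integrating (\ref{e:xprime}) and using (\ref{e:dw}), we find $|L_T-\int_0^T\dot\chi\,\tau\dd t|\leq\theta$ and $|L_\mu|\leq CT$. As $\dot\chi\geq0$ has integral one, the bounds on $L$ in (\ref{e:VL}) follow. The bound on $V$ is contained in (\ref{e:decay}). Next, let the prime stand for $\partial_\kappa$ or $T^{-1}\partial_\mu$, applied to the fixed point. By (\ref{e:dw}) and (\ref{e:decay}), the function $(v^s)'$ has bounded initial value and forcing term $\cO(\e^{-2\eta t}+\eps/(1+t))$. So $|V'|\leq C(T\e^{-2\eta T}+\eps/T)$, which completes (\ref{e:VL}).

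For (\ref{e:L}), integrate the equation for $x$, using $\int_0^T|q|\leq C\eps\ln T$ and, from (\ref{e:decay}), $\int_0^T|v^sv^u|\leq C(\e^{-\eta T}+\eps)$. The last estimate follows by integrating $|h(t)|\leq C\eps/T+C\eps\ln\frac{1+T}{1+t}$.
\end{proof}

\section{Construction of radial pulses}\label{s:pulses}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We reduce the problem to one scalar equation and then solve it.

\paragraph{Reduction.}
Let $u$ be a radial pulse of type $\varphi_0$ that obeys $A$. Regularity at the center implies that $N:=\sup_{(0,L]}|u_x|$ is finite. Since $g$ vanishes at $u(0)$, we have $|g|\leq CNx$ along the plateau. Hence $N\leq C+C\eps N$, so $N\leq2C$, and the perturbation in (\ref{e:pert}) is $\cO(\eps)$ on all of $(0,L]$. In particular $\varphi_x>0$, and we may parametrize the plateau by $t=\varphi-\varphi_0\in[0,T]$. Then $\dot x=\tau+\cO(\eps)$ and $|\dot y|\leq C_0\delta+C\eps$, so we obtain a solution of (\ref{e:sys}) in $\cS$, with $T$ comparable to $L$. The estimate (\ref{e:decay}) did not use the boundary condition for $h$, and it shows that $v^s(T)$ is small for large $L$. Thus Lemma~\ref{l:tail} applies when $L>L_*(A)$. It shows that the plateau is the solution of Proposition~\ref{p:plateau} and that
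\begin{equation}\label{e:bif}
G(\varphi_0+T,V,\mu)=Z^G(\varphi_0+T,V,\mu,\eps,L).
\end{equation}

Conversely, if (\ref{e:bif}) holds and $L$ is large, Lemma~\ref{l:tail} extends the solution of Proposition~\ref{p:plateau} to a radial pulse obeying $A_0$, provided that $h\in K$ on the plateau. To check this, note that $|h|\leq C\eps$ at $x=L$, that $|h_x|\leq C\eps$ throughout, and that $|h_x|\leq(B+C\eps)\eps/x$ as long as $h\in K$. If $L<\e^{b/\eps}$, integrating backwards from $x=L$ gives
\[
|h|\leq C\eps+(B+C\eps)\eps\ln L\leq bB+C(1+b)\eps<\mathrm{dist}(0,\partial K)
\]
for small $\eps$. So $h$ never reaches $\partial K$.

\paragraph{Solving the bifurcation equation.}
Put $\varphi=\varphi_0+T$. By (\ref{e:Z}) and (\ref{e:VL}), equation (\ref{e:bif}) has the form
\[
G_0(\varphi,\mu)+E(\varphi,\mu,\eps)=0,\qquad|E|\leq C(\e^{-\eta\varphi}+\eps/\varphi),\qquad|D_{(\varphi,\mu)}E|\leq C(\e^{-\eta\varphi}+\eps).
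\]
Let $\varphi$ be large and $\eps$ small. There are no solutions outside the lift of $\mathcal{N}$, where $|G_0|$ is bounded away from zero. On each segment $r\mapsto\zeta+r\xi(\zeta)$ with $\zeta=(\varphi,\mu)\in\Gl$, the function $G_0+E$ has derivative at least $\frac14$ and changes sign. It therefore has exactly one zero $r(\zeta,\eps)=\cO(\e^{-\eta\varphi}+\eps/\varphi)$, which is smooth in $(\zeta,\eps)$. Define
\[
\Psi^{\varphi_0,\eps}(\zeta):=(L(T,\tilde\mu,\eps),\tilde\mu),\qquad\text{where}\quad(\varphi_0+T,\tilde\mu):=\zeta+r(\zeta,\eps)\xi(\zeta).
\]
The map $\zeta\mapsto(T,\tilde\mu)$ is an embedding, being a graph in the coordinates $(\zeta,r)$. The map $(T,\mu)\mapsto(L,\mu)$ is a diffeomorphism onto its image because $L_T>0$. Hence $\Psi^{\varphi_0,\eps}$ is an embedding. Since $(L,\mu)$ determines $T$, and with it the pulse, (i) is proved.

The first estimate in (\ref{e:main}) follows from the bound on $r$. When $h$ stays in $K$, (\ref{e:L}) gives
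\[
L=\frac{p(\tilde\mu,0)}{2\pi}\,T+\cO(\e^{-\eta T}+\eps\ln T+P\eps T).
\]
Replacing $(T,\tilde\mu)$ by $(\varphi-\varphi_0,\mu)$ costs $\cO(\varphi|r|)=\cO(\varphi\e^{-\eta\varphi}+\eps)$. After halving $\eta$, this is the second estimate.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:form}]
The set $\Gl$ is invariant under translation by $2\varphi_0$. Write $\Psi^{\varphi_0,\eps}(\ell+2\varphi_0,\mu)=(\ell+\varphi_0+d_1,\mu+d_2)$, and set
\[
\tilde g^L:=-\frac{\eps\ln\ell}{\eps\ln\ell+\e^{-\eta\ell}}\,d_1,\qquad\tilde g^\mu:=\frac{\eps/\ell}{\eps/\ell+\e^{-\eta\ell}}\,d_2.
\]
These functions are smooth, and they extend off $\Gl$ by means of $\Pi$ and a cutoff. The bounds follow from (\ref{e:main}) with $P=0$. On a compact subset of $\Gamma$ where $G_\varphi\neq0$, we may choose $\xi=(1/G_\varphi,0)$, and then $d_2=0$ there.
\end{proof}

\section{Necessity of the corrections}\label{s:sharp}

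This section is not needed for the proof of Theorem~\ref{t:main}. The letter $c$ denotes positive constants.

\begin{proof}[Proof of Proposition~\ref{p:sharp}]
(i) Let $(\varphi_+,\mu_+)$ maximize $\mu$ on $\Gamma$. At this point $G_\varphi=0$, so $G_\mu\neq0$. The linearization of (\ref{e:tail}) is onto in $u$ alone, so $\mu$ has no critical points on $\mathcal{W}$. The tangent plane $\ker DG$ is therefore not $\{\mu=\mathrm{const}\}$, which means that $G_{v^s}\neq0$.

Let $u_+$ be the solution of (\ref{e:ode}) at $\mu_+$ with $u_+(0)=(\varphi_+,0,0,\delta)$, and let $u_*$ be the earlier point on it with $v^s=0$ and $v^u=\delta/2$. This point lies neither in $\Fix(\cR)$ nor in the closure of $u_+([0,\infty))$. Take $g=\pm\beta\,\partial/\partial v^s$, where $\beta(u,\mu)\geq0$ is a bump function that is positive at $(u_*,\mu_+)$ and supported close to it. Solutions of (\ref{e:tail}) near $u_+$ miss the support of $g$, so $Z=0$ near $(\varphi_+,0,\mu_+)$ for large $L$.

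Choose $T$ within $2\pi$ of $1/\eps$ such that $\varphi_0+T\equiv\varphi_+$ modulo $2\pi$, and let $\mu$ be near $\mu_+$. The solution of Proposition~\ref{p:plateau} has $\pm q^s\geq0$ throughout. It follows $u_+$ on bounded intervals ending at $t=T$, so $\pm q^s\geq c\eps/T$ on an interval of fixed length at bounded distance from $T$. Variation of constants gives $\pm V\geq c\eps/T-\delta\e^{-2\eta T}\geq c\eps/(2T)$. Equation (\ref{e:bif}) reads $G(\varphi_+,V,\mu)=0$. By (\ref{e:VL}), it has a solution with
\[
\mu-\mu_+=-\big(G_{v^s}/G_\mu+o(1)\big)V\qquad\text{as }\eps\to0.
\]
The appropriate sign in $g$ gives the claim. For these pulses, $\eps/L$ is of order $\eps^2$, which is much larger than $\e^{-\eta L}$ for every $\eta>0$.

(ii) Take $g=|u-\cR u|^2\nabla_u\cH$. Along a pulse, $\cH$ is nondecreasing and tends to zero, so $h\leq0$. Whenever $t\in[T/2,T]$ and $|\sin\varphi|\geq\frac12$, we have $\dot h\geq c\eps/T$. Hence $h\leq-c\eps$ on $[0,T/2]$. Since $p_h$ has one sign, (\ref{e:L}) gives
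\[
\Big|L-\frac{p(\tilde\mu,0)}{2\pi}T\Big|\geq c\eps T-C(\e^{-\eta T}+\eps\ln T).
\]
Replacing $(T,\tilde\mu)$ by $(\varphi-\varphi_0,\mu)$ as in \S\ref{s:pulses} proves the claim for $\varphi\geq1/\eps$.
\end{proof}

\section{Discussion}

Proposition~\ref{p:plateau} and the solution of (\ref{e:bif}) require no upper bound on $T$. The restriction $L<\e^{b/\eps}$ serves only to keep $h$ in $K$. As in \cite{Radial}, the branches can therefore be continued for as long as the plateau stays near the given family of rolls.

Whether it does so is governed by the average of $\langle\nabla_u\cH,g\rangle$ over the rolls. That question, which leads to the collapse of the branches onto the Maxwell point, is the subject of Theorems~2.2 and~2.3 of \cite{Radial}, and we have not revisited it. Our argument also needs $\eps$ to be small near the center, so it does not describe the branches for $n=2$ or $n=3$.

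\end{document}
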